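\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\def\qed{\hspace*{\fill}$\square$\medskip}
\def\X{{\mathcal X}}
\def\W{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\sc Sparse degenerations of the generic square matrix.\\ Submaximal minors, gradient ideal and polar map}
\footnotetext{AMS Mathematics Subject Classification. Primary 13C40, 14M12; Secondary 05C70, 13H10, 14E05.}
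\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
Replace an arbitrary set of entries of the generic square matrix by zeros, keeping the determinant nonzero. We give necessary and sufficient conditions on the pattern of zeros for the ideal of submaximal minors to have the expected codimension, and for it to be prime. We also show that this ideal need not be radical. If the matrix is fully indecomposable and its zeros form a chordal bipartite graph, we prove that the gradient ideal of the determinant is radical and we decompose it. For a fixed pattern in a large matrix, chordality is also necessary. The case of a triangle of zeros settles the conjectures of Cunha, Ramos and Simis on that degeneration.
\end{abstract}

\section*{Introduction}

Let $\X$ be an $m\times m$ matrix whose entries are distinct variables or zeros, and let $R$ be the polynomial ring in these variables. Assume that $f=\det\X$ is nonzero. Our subject is the ideal $I$ of $(m-1)$-minors of $\X$, the gradient ideal $J\subset I$ of $f$, and the polar map of $f$.

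Cunha, Ramos and Simis \cite{CRS} studied the matrix $\mathcal{DG}(r)$, $1\le r\le m-2$, whose zeros fill a corner triangle of side $r$. They proved that $I$ is prime when $\binom{r+1}{2}\le m-3$ \cite[Theorem 3.7]{CRS}, and conjectured that this bound is sharp. They also made four conjectures on the primary decomposition and Cohen--Macaulayness of $J$ and related ideals. Their bound comes from a theorem of Eisenbud \cite{Ei}, which allows $m-3$ zeros in any position.

For arbitrary patterns, the maximal minors are well understood through the work of Giusti--Merle \cite{GM}, Boocher \cite{Bo} and Conca--De Negri--Gorla \cite{CDG}. For other minors, Conca and Welker \cite{CW} obtained sufficient conditions for primality and radicality, as well as obstructions. Nguyen and Simper \cite{NS} proved radicality when the zeros form ladders in two opposite corners, which covers the ideal $I$ of $\mathcal{DG}(r)$. Deng and Kretschmer \cite{DK} proved that the submaximal minors of a sparse \emph{symmetric} matrix with nonzero diagonal always generate a radical ideal. See also \cite{RS, RSbook}. We know of no earlier criterion for the primality of $I$ valid for all patterns.

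Section~\ref{arbitrary} provides one. The ideal $I$ is prime if and only if $\X$ has neither an $a\times b$ block of zeros with $a+b=m-1$ nor a configuration that we call a $4$-barrier. The proof classifies the components of $V(I)$ by the matroid of the kernel of their general point. A similar criterion decides when $I$ has codimension $4$. A $6\times6$ example shows that $I$ can fail to be radical, unlike its symmetric counterpart. The section also expresses the Hessian of $f$ through a matrix indexed by the zeros, and identifies the dual variety.

Section~\ref{chordal} is about $J$. We filter the module $I/J$ by an elimination process on the graph of zeros. For a fully indecomposable matrix in which this graph is chordal, it follows that $J$ is radical, with an explicit decomposition. If there is also a row and a column without zeros, we decide when $R/J$ is Cohen--Macaulay. For a fixed pattern and large $m$, the ideal $J$ is radical only if the graph is chordal.

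For $\mathcal{DG}(r)$, the ideal $I$ turns out to be prime exactly when $r\le m-3$, so the conjectured bound is not sharp. The four other conjectures hold, most of them in a wider range. In this special case the pattern is stable under Borel subgroups, and the theory of matrix Schubert varieties \cite{Fu,Kn} offers another route to the statements on primality and radicality. General patterns have no such symmetry.

The main results are Theorem~\ref{prime}, Theorem~\ref{gradient} and Proposition~\ref{sharp}, together with Example~\ref{nonradical} and Corollary~\ref{triangle}. We do not obtain a criterion for radicality that covers every pattern.

Throughout, $m\ge3$ and the ground field $k$ is algebraically closed. Its characteristic is arbitrary, except in Subsections~\ref{polar} and~\ref{dual}, where it is zero.

\section{Preliminaries}

\subsection{Patterns of zeros}

Let $Z\subset[m]\times[m]$ be the set of zero positions of $\X=(x_{ij})$, and let $L$ be the space of matrices over $k$ that vanish on $Z$. Codimensions are taken in $L$. Writing $\Delta_{ij}$ for the signed cofactor of the position $(i,j)$, we have
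$$I=(\Delta_{ij}\mid i,j\in[m]),\qquad J=(\Delta_{ij}\mid (i,j)\notin Z),\qquad f\in J.$$

For a set $A$ of rows, let $N(A)$ be the set of columns that meet $A$ in a variable, and put $\sigma(A)=|N(A)|-|A|$. We use the same notation for sets of columns. A \emph{zero rectangle} is a nonempty product $A\times B\subset Z$, and its \emph{size} is $|A|+|B|$. For $d=1,2$, the absence of zero rectangles of size $m+1-d$ gives
\begin{equation}\label{hall}
\sigma(A)\ge d\quad\text{for every set $A$ of rows, or of columns, with } 1\le|A|\le m-d.
\end{equation}
The matrix is \emph{fully indecomposable} if it has no zero rectangle of size $m$. This is equivalent to all $\Delta_{ij}$ being nonzero, and it implies that $f$ is irreducible \cite[Sections 4.2 and 9.2]{BR}.

\begin{Lemma}\label{count}
\begin{enumerate}
\item[{\rm(a)}] The points of $L$ whose rows satisfy a linear relation with support exactly $A\ne\emptyset$ form an irreducible set of codimension at least $\sigma(A)+1$. This also holds for rectangular patterns.
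\item[{\rm(b)}] Let $X\in L$ have corank one, with left and right kernel vectors $u,v$ of supports $A,B$. Then $X\in V(J)$ if and only if $A\times B\subset Z$. For a given zero rectangle, such points form a set of codimension at least $\sigma(A)+\sigma(B)+2$.
\item[{\rm(c)}] The general point of each component of $V(I)$ has corank exactly two.
\end{enumerate}
\end{Lemma}
\demo
(a) Up to a scalar, the relation $u$ varies in a torus of dimension $|A|-1$. For each $u$, the equation $u^tX=0$ imposes $|N(A)|$ independent linear conditions.

(b) The matrix of cofactors of $X$ is a nonzero multiple of $uv^t$. The rows $A$ and the columns $B$ share no variable, so the two counts from (a) add up.

(c) Suppose that all points of a component $D$ have corank at least three. For $(i,j)\notin Z$, the irreducible set $D+kE_{ij}$ then lies in $V(I)$ and contains $D$, so it equals $D$. Hence $D=L$, contradicting $f\neq0$.
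\qed

\subsection{Review of known results}

\begin{Proposition}[\cite{GN}; see \cite{BV}, Chapter 2]\label{GN}
Every minimal prime of $I$ has codimension at most $4$. If $\codim I=4$, then $R/I$ is Gorenstein and the $m^2$ cofactors generate $I$ minimally. Moreover, their syzygies are generated by the linear ones obtained by eliminating $f$ from the identities $\X^t(\Delta_{ij})=(\Delta_{ij})\X^t=f\,\mathbb I_m$.
\end{Proposition}

\begin{Proposition}[\cite{CDG}]\label{CDG}
Let $Y$ be an $a\times n$ matrix of linear forms whose columns involve pairwise disjoint sets of variables. Then the ideal $I_a(Y)$ of its $a$-minors is radical.
\end{Proposition}

The next statement is a form of the matroid intersection theorem.

\begin{Proposition}[\cite{Lo}]\label{Lovasz}
Let $\Lambda$ be a space of $m\times m$ matrices spanned by matrices of rank one, and let $m-c$ be the largest rank in $\Lambda$. Then there are subspaces $U_0,V_0\subset k^m$ with $U_0^t\Lambda V_0=0$ and $\dim U_0+\dim V_0=m+c$.
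\end{Proposition}

We regard a subset $Z'\subset Z$ as the edge set of a bipartite graph on the rows and columns. It is \emph{chordal} (chordal bipartite) if every cycle of length at least six has a chord.

\begin{Proposition}[\cite{GG}]\label{GG}
A nonempty chordal $Z'$ has an edge $(i,j)$ such that $A\times B\subset Z'$, where $A$ and $B$ are the sets of neighbors in $Z'$ of $j$ and of $i$, respectively.
\end{Proposition}

\subsection{A module attached to the zeros}

For $Z'\subset Z$, let $T(Z')$ be the $R$-module generated by the entries of an $m\times m$ matrix $(w_{ij})$, with relations
$$w_{ij}=0\ \text{ for }(i,j)\notin Z',\qquad \X^t(w_{ij})=0,\qquad (w_{ij})\X^t=0.$$
Put $T=T(Z)$. For $X\in L$, put $U=\ker X^t$ and $V=\ker X$. The fiber of $T$ at $X$ is dual to the space
$$\W_X=\{W\in U\otimes V\mid W\text{ is supported on }Z\}.$$
Thus $\Supp T=\{X\mid\W_X\neq0\}$.

\begin{Lemma}\label{module}
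\begin{enumerate}
\item[{\rm(a)}] The assignment $w_{ij}\mapsto\Delta_{ij}$ defines a surjection $T\to I/J$, which is an isomorphism if $\codim I=4$.
\item[{\rm(b)}] The scheme $V(I)$ is normal of codimension $4$ at its points outside $\Supp T$. At a point of corank two in $\Supp T$, its tangent space has codimension at most $3$.
\end{enumerate}
\end{Lemma}
\demo
(a) The map is well defined because $f\in J$. If $\codim I=4$, every syzygy of the cofactors vanishes in $T$ by Proposition~\ref{GN}, so the map is injective.

(b) Near a point $X$ of corank $c\geq2$ we have $I=I_{c-1}(S)$, where $S$ is a $c\times c$ Schur complement. The differential of $S$ at $X$ is the map $L\to(U\otimes V)^*$ that sends $Y$ to $(u,v)\mapsto u^tYv$. Its cokernel is dual to $\W_X$. If $\W_X=0$, then $V(I)$ is locally a smooth pullback of the generic determinantal variety, which is normal of codimension $4$. If $c=2$, the tangent space of $V(I)$ is the kernel of this differential.
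\qed

\section{Degeneration by arbitrary zeros}\label{arbitrary}

\subsection{Polar behavior}\label{polar}

Let $H(f)$ be the Hessian matrix of $f$. Its corank is the codimension of the polar variety, the closure of the image of the polar map. We call $Z$ a \emph{staircase} if it is a union of rectangles
$$(\text{last $a_s$ rows})\times(\text{last $b_s$ columns}),\qquad 0<a_1<\dots<a_h,\quad b_1>\dots>b_h>0.$$
The following theorem extends the description of the polar variety in \cite[Theorem 3.1(c)]{CRS}. Part (a) is an application of Jacobi's identity for complementary minors.

\begin{Theorem}\label{hessian}
Let $z=|Z|$, and let $H^\perp$ be the $z\times z$ matrix with entries $x_{ij'}x_{i'j}$, indexed by $(i,j),(i',j')\in Z$.
\begin{enumerate}
\item[{\rm(a)}] $H(f)$ and $H^\perp$ have the same corank, and $\det H(f)=c\,f^{\,m^2-2m-z}\det H^\perp$ for some $c\in k^*$.
\item[{\rm(b)}] The polar variety has codimension at most $z$. Equality holds if and only if $Z$ is a staircase up to permutations of rows and columns.
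\item[{\rm(c)}] For a staircase, the polar variety is arithmetically Cohen--Macaulay. Its ideal is generated by the $(m-a_s-b_s+1)$-minors of the upper left $(m-a_s)\times(m-b_s)$ submatrices of the matrix $(y_{ij})$ of dual variables, for $1\le s\le h$.
\end{enumerate}
\end{Theorem}
\demo
(a) Let $X\in L$ be invertible. On the space of all matrices consider the form $\beta(Y,Y')=\tr(X^{-1}YX^{-1}Y')$. Its determinant is $\pm f(X)^{-2m}$, and its inverse under the trace pairing is $(W,W')\mapsto\tr(XWXW')$. The annihilator $L^\perp$ has the basis $E_{ji}$, $(i,j)\in Z$. Therefore $\beta|_L$ and $H^\perp(X)$ are complementary principal submatrices of mutually inverse matrices. So they have the same corank, and $\det\beta|_L=\pm f(X)^{-2m}\det H^\perp(X)$.

At $X$, the first two differentials of $\log f$ are $\ell=\beta(X,-)$ and $-\beta|_L$. Hence $H(f)(X)$ is the form $-f(X)\,\beta(\theta Y,Y')$, where $\theta Y=Y-\ell(Y)X$. Since $\det\theta=1-m\neq0$ and $\dim L=m^2-z$, the assertion follows.

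(b) By (a), the codimension is $z-{\rm rank}\,H^\perp$. Now $H^\perp=0$ if and only if the sets of zeros of the rows are totally ordered by inclusion.

(c) The stated minors define a vexillary matrix Schubert variety $\mathcal Y$, and their ideal is prime and Cohen--Macaulay \cite[Section 3 and Proposition 9.6]{Fu}. An invertible matrix $X$ vanishes on $A\times B$ if and only if the complementary submatrix of $(X^{-1})^t$ has rank at most $m-|A|-|B|$. Thus $\mathcal Y$ is the closure of $\{(X^{-1})^t\mid X\in L,\ f(X)\ne0\}$. The polar variety is obtained by forgetting the coordinates in $Z$, and none of these occurs in the minors.
\qed

\begin{Remark}\rm
The proof of (a) applies to any linear space $L$ of codimension $z$ with $f\neq0$. One takes $H^\perp=(\tr(\X W_s\X W_t))$ for a basis $W_1,\dots,W_z$ of $L^\perp$. For the cloned matrix of \cite{CRS} this gives
$$\det H(f)=c\,f^{\,m^2-2m-1}(x_{m-1,m-1}^2-x_{m-1,m}x_{m,m-1}),$$
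which recovers their Theorems 2.3(ii) and 2.6.
\end{Remark}

\subsection{The ideal of the submaximal minors}

An \emph{$s$-barrier} consists of disjoint sets of rows $A_0,\dots,A_s$ and disjoint sets of columns $B_0,\dots,B_s$ with the following properties, where $A_0$ and $B_0$ may be empty:
\begin{itemize}
\item $|A_t|=|B_t|\ge1$ for $1\le t\le s$;
\item the submatrix on $(\bigcup_{t\ge0} A_t)\times(\bigcup_{t\ge0} B_t)$ is zero outside the square blocks $A_t\times B_t$, $1\le t\le s$;
\item $|A_0|+|B_0|+w=m+2-s$, where $w=|A_1|+\dots+|A_s|$.
\end{itemize}
Let $f_1,\dots,f_s$ be the determinants of the square blocks. Where they all vanish, the rank is at most $(m-|A_0|-w)+(m-|B_0|-w)+(w-s)=m-2$. Hence
\begin{equation}\label{barrier}
V(f_1,\dots,f_s)\subset V(I).
\end{equation}
Note that a $3$-barrier contains the zero rectangle $(A_0\cup A_1)\times(B_0\cup B_2\cup B_3)$, of size $m-1$.

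\begin{Theorem}\label{prime}
Let $Z$ be any pattern with $f\neq0$. Then:
\begin{enumerate}
\item[{\rm(i)}] $I$ has codimension $4$ if and only if $\X$ has no zero rectangle of size $m$ and no $3$-barrier.
\item[{\rm(ii)}] $I$ is prime if and only if $\X$ has no zero rectangle of size $m-1$ and no $4$-barrier.
\item[{\rm(iii)}] If $I$ is prime, then it is Gorenstein of codimension $4$ and it is the unmixed part of $J$.
\end{enumerate}
\end{Theorem}
\demo
We first attach numerical data to a component $D$ of $V(I)$.

Let $V\subset k^m$ be a plane, and let $v_1,\dots,v_m\in V^*$ be the restrictions of the coordinates. Put $B=\{j\mid v_j\ne0\}$, and split $B$ into classes $B_1,\dots,B_p$ of proportional forms; here $p\ge2$. The planes with given classes form an irreducible variety of dimension $|B|+p-4$. Indeed, one chooses $p$ distinct points of $\mathbb P^1$ and $|B|$ nonzero scalars, modulo the free action of ${\rm GL}_2$.

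Let $A_t$ be the set of rows in $N(B_t)$ that lie in no other $N(B_{t'})$, and let $C$ be the set of remaining rows of $N(B)$. The equation $XV=0$ imposes one linear condition on each row in an $A_t$ and two on each row in $C$. So the pairs $(X,V)$ with given classes and $XV=0$ form an irreducible variety of dimension $\dim L-\gamma$, where
$$\gamma=\sum_t|A_t|+2|C|-|B|-p+4.$$
By Lemma~\ref{count}(c), we can choose the classes so that they are those of $\ker X$ for $X$ in a dense subset of $D$. Then $D$ is the closure of the image of this variety of pairs. In particular, the classes determine $D$, and $\gamma\le\codim D\le4$. Put
$$e_t=|A_t|-|B_t|+1,\qquad e^\pm=\sum_t\max(\pm e_t,0),\qquad \eta=|C|-p+2-e^-.$$

\smallskip
{\sc Claim 1.} We have $\eta\ge0$, $\ \sigma(B)=e^++\eta-2$, and $\gamma=\sigma(B)+2+\eta+e^-$.

At a general $X\in D$ the columns $B$ have rank $|B|-2$. Within these columns, the rows $A_t$ are supported on $B_t$ and annihilate a nonzero vector of $k^{B_t}$. So their rank is at most $\min(|A_t|,|B_t|-1)=|B_t|-1-\max(-e_t,0)$. It follows that $|B|-2\le|C|+|B|-p-e^-$, that is, $\eta\ge0$. The two equalities follow by substitution from $\sigma(B)=\sum_t e_t-p+|C|$ and $\gamma=\sigma(B)+|C|-p+4$.

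\smallskip
{\sc Claim 2.} Let $d\in\{1,2\}$. If (\ref{hall}) holds, $|B|\le m-d$ and $\gamma\le d+2$, then $\X$ has a $(d+2)$-barrier.

Since $\sigma(B)\ge d$, Claim 1 forces $\sigma(B)=d$, $\eta=e^-=0$ and $e^+=d+2$. For each $t$ we have $N(B\setminus B_t)\subset N(B)\setminus A_t$, so
$$d\le\sigma(B\setminus B_t)\le\sigma(B)+1-e_t.$$
Hence $e_t\in\{0,1\}$, and exactly $d+2$ of the $e_t$ equal $1$. Take the corresponding $A_t\times B_t$ as square blocks. Let $A_0=[m]\setminus N(B)$, and let $B_0$ be the union of the other classes. Then $|A_0|+|B_0|+w=m-\sigma(B)=m-d$, so this is a $(d+2)$-barrier.

\smallskip
{\sc Claim 3.} If $\X$ is fully indecomposable and $B=[m]$, then $\gamma=4$ and all $e_t$ vanish.

If $A_t=\emptyset$, then $e_t\le0$. Otherwise $A_t\times([m]\setminus B_t)$ is a zero rectangle of size $m-1+e_t$, and again $e_t\le0$. Thus $e^+=0$. Since $\sigma(B)=0$, Claim 1 gives $\eta=2$ and $\gamma=4+e^-$. As $\gamma\le4$, the claim follows.

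\medskip
(i) Suppose that there is no zero rectangle of size $m$ and no $3$-barrier. By Claim 2 with $d=1$ and Claim 3, every component has $\gamma=4$. So $\codim I=4$. Conversely, if $\codim I=4$, then no cofactor vanishes by Proposition~\ref{GN}, so $\X$ is fully indecomposable. A $3$-barrier is excluded by (\ref{barrier}).

\smallskip
(ii) and (iii). Suppose that there is no zero rectangle of size $m-1$ and no $4$-barrier. By (i), $I$ is Gorenstein of codimension $4$. Consider a component $D$. Claim 2 with $d=2$ excludes $|B|\le m-2$.

Suppose that $|B|=m-1$, so that $\sigma(B)=1$. If $A_t\ne\emptyset$, then $A_t\times(B\setminus B_t)$ is a zero rectangle of size $m-2+e_t$. Hence $e_t\le0$ for all $t$. Claim 1 gives $\eta=3$ and $\gamma\ge6$, which is impossible.

Therefore $B=[m]$, and all $e_t$ vanish by Claim 3. A nonempty $A_t$ would give a zero rectangle of size $m-1$. So every $A_t$ is empty and every $B_t$ is a singleton. Since this determines the classes, $V(I)$ is irreducible. Moreover, at its general point $X$ the forms $v_1,\dots,v_m$ are pairwise independent.

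Let $W\in\W_X$. Each row of $W$ belongs to $\ker X$. It has at least two zero coordinates, because each row of $\X$ contains at least two variables. Hence $W=0$, and $X\notin\Supp T$. By Lemma~\ref{module}(b), the Cohen--Macaulay ring $R/I$ is generically reduced, so $I$ is prime.

By Lemma~\ref{module}(a), the ideals $I$ and $J$ agree near $X$. Any other component of $V(J)$ has a general point of corank one. It has codimension at least $6$, by Lemma~\ref{count}(b) and (\ref{hall}). So $I$ is the unmixed part of $J$.

It remains to see that the two conditions in (ii) are necessary. Let $A\times B$ be a zero rectangle of size $m-1$. A nonzero term of $f$ matches the rows $A$ with a set $B'$ of columns disjoint from $B$. It matches the columns $B$ with a set $A'$ of rows disjoint from $A$. The $(m-1)$-minor on $(A\cup A')\times(B\cup B')$ is, up to sign, the product of the minors on $A\times B'$ and $A'\times B$. Both are nonzero of degree less than $m-1$, so neither belongs to $I$. Hence $I$ is not prime.

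Finally, suppose that there is no such rectangle but there is a $4$-barrier. By (i), $\codim I=4$, so the $f_t$ in (\ref{barrier}) are nonzero. If $I$ were prime, (\ref{barrier}) would be an equality and we would have $f_1\in I$. This is impossible, since $\deg f_1<m-1$.
\qed

The second obstruction is not a consequence of the first. Take $m=6$, with zeros in the off-diagonal positions of a $4\times4$ block. All zero rectangles have size at most $m-2$, but the block is a $4$-barrier. This graph of zeros also appears among the obstructions in \cite{CW}.

One might hope that $I$ is at least always radical. This is false in every characteristic.

\begin{Example}\label{nonradical}\rm
Consider the following matrix, where the stars are eleven further variables:
$$\X=\begin{pmatrix}
x_1&0&0&0&*&*\\
0&x_2&0&0&*&0\\
0&0&x_3&0&0&*\\
0&0&0&x_4&0&*\\
0&0&*&*&*&0\\
*&*&*&0&0&0
\end{pmatrix}.$$
The stars form a spanning tree on the twelve rows and columns. After inverting them, we can rescale rows and columns to make them all equal to $1$. Thus a localization of $R/I$ is a Laurent polynomial ring over $k[x_1,\dots,x_4]/I_0$, where $I_0$ is the ideal of $5$-minors of the normalized matrix. Using rows $2,4,5,6$ to eliminate columns $5,6,3,1$ leaves the Schur complement
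$$\begin{pmatrix}-(x_1+x_2+x_1x_2)&x_1-x_4\\ x_2x_3&-(x_3+x_4)\end{pmatrix}.$$
Its entries generate $I_0$, so $I_0=(x_1+x_2,\,x_1+x_3,\,x_1-x_4,\,x_1^2)$. Hence $I$ is not radical.
\end{Example}

\begin{Remark}\rm
The introduction of \cite{CRS} asks when the singular locus of $V(I)$ is defined by the $(m-2)$-minors. For sparse matrices with $\codim I=4$, this happens only if $Z=\emptyset$. Indeed, let $(i,j)\in Z$. Set $m-2$ of the variables in one term of $\Delta_{ij}$ equal to $1$, and all other variables equal to $0$. The resulting point $X$ has corank two, and $E_{ij}\in\W_X$. By Lemma~\ref{module}(b), the scheme $V(I)$ is singular at $X$.
\end{Remark}

\subsection{The dual variety}\label{dual}

The ladder in \cite[Theorem 3.16]{CRS} is a special case of a toric variety.

\begin{Proposition}
If $\X$ is fully indecomposable, the homogeneous coordinate ring of the dual variety $V(f)^*$ is $k[u_iv_j\mid(i,j)\notin Z]$. In particular, $V(f)^*$ is arithmetically Cohen--Macaulay of dimension $2m-2$.
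\end{Proposition}
\demo
The cofactors are nonzero and have smaller degree than the irreducible form $f$. So at a general point of $V(f)$ the matrix of cofactors is $uv^t$, where $u$ and $v$ have no zero coordinate. Scaling rows and columns preserves $V(f)$ and acts transitively on such matrices. This gives the first assertion. The ring is the edge ring of a connected bipartite graph on $2m$ vertices, so it is normal and Cohen--Macaulay of dimension $2m-1$ \cite{SVV}.
\qed

\section{Degeneration by a chordal pattern of zeros}\label{chordal}

\subsection{The gradient ideal}

For a set $A$ of rows, let $R_A$ be the polynomial ring in the variables of these rows, and let $\fa_A$ be the ideal of their $|A|$-minors. Let $M_A$ be the $R_A$-module with generators $u_i$, $i\in A$, and relations $\sum_{i\in A}x_{ij}u_i=0$, $j\in[m]$. Its fiber at $X$ is dual to the space of linear relations among the rows $A$ of $X$. Define $\fb_B$ and $M'_B$ in the same way for a set $B$ of columns. For a zero rectangle, comparing presentations gives
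\begin{equation}\label{tensor}
T(A\times B)=M_A\otimes_kM'_B\otimes_kR'',
\end{equation}
where $R''$ is the polynomial ring in the variables outside the rows $A$ and the columns $B$.

We need three lemmas.

\begin{Lemma}\label{fibers}
Let $A\times B$ be a zero rectangle. An element of $T(A\times B)$ that vanishes in every fiber is zero. The annihilator of $T(A\times B)$ is the radical ideal $\fa_A+\fb_B$.
\end{Lemma}
\demo
Let $Y$ be as in Proposition~\ref{CDG}, over a polynomial ring $S$, and let $M$ be the cokernel of $Y:S^n\to S^a$. We show by induction on $a\ge0$ that an element $\mu\in M$ vanishing in every fiber is zero.

For $a\ge1$, choose $\lambda\in k^a$ outside the column space of $Y$ at the points of a dense subset of $V(I_a(Y))$. To do so, pick on each component a point where $Y$ attains its largest rank on that component, and avoid these finitely many proper subspaces. The module $M/S\lambda$ is the cokernel of a matrix of the same kind with $a-1$ rows. By induction, $\mu=g\lambda$ for some $g\in S$. Then $g$ vanishes on $V(I_a(Y))$, so $g\in I_a(Y)$ by Proposition~\ref{CDG}. This ideal annihilates $M$, so $\mu=0$.

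This applies to $M_A$ and $M'_B$. The property of being separated by fibers passes to tensor products over $k$, so (\ref{tensor}) gives the first assertion. The ideals $\fa_A$ and $\fb_B$ are radical and involve disjoint sets of variables, so their sum is radical. This sum annihilates (\ref{tensor}) and defines its support. Hence it is the annihilator.
\qed

The second lemma adapts the elimination of bisimplicial edges of \cite{GG}. Let $Z'\subset Z$ be nonempty and chordal, and take $(i,j)$, $A$ and $B$ as in Proposition~\ref{GG}. Let $A^0\ni i$ be the set of rows whose neighborhood in $Z'$ is exactly $B$. Let $B^0\ni j$ be the set of columns whose neighborhood in $Z'$ is exactly $A$. Put
$$Z''=Z'\setminus(A^0\times B^0).$$
Let $K_A\subset M_A$ and $K'_B\subset M'_B$ be the submodules spanned by the generators indexed by $A^0$ and by $B^0$.

\begin{Lemma}\label{elimination}
The set $Z''$ is chordal, and there is an exact sequence
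$$0\to K_A\otimes_kK'_B\otimes_kR''\to T(Z')\to T(Z'')\to0.$$
Moreover, $T(Z')$ embeds in the direct sum of its quotients $T(A_1\times B_1)$, where $A_1\times B_1$ runs over the rectangles contained in $Z'$.
\end{Lemma}
\demo
A chordless cycle of length at least six in $Z''$ would have a chord in $A^0\times B^0$. The row of this chord has two neighbors on the cycle, both in $B\setminus B^0$. Its column has two neighbors on the cycle, both in $A\setminus A^0$. These four vertices span a $4$-cycle of $Z''$, a contradiction.

The kernel $K$ of $T(Z')\to T(Z'')$ is generated by the $w_{i'j'}$ with $(i',j')\in A^0\times B^0$. For $j'\in B^0$, column $j'$ of $(w_{ij})$ is supported on $A$. So $u_{i'}\mapsto w_{i'j'}$ defines an $R_A$-linear map $M_A\to T(Z')$. In particular, every relation among the generators of $K_A$ holds in each column of $A^0\times B^0$. The same holds for $K'_B$ and the rows. We obtain a surjection $K_A\otimes_kK'_B\otimes_kR''\to K$. Its composite with $K\to T(A\times B)$ is the natural inclusion into (\ref{tensor}). Hence the surjection is an isomorphism, and $K$ embeds in $T(A\times B)$.

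Now suppose that an element of $T(Z')$ vanishes in all the $T(A_1\times B_1)$. By induction on $|Z'|$, it vanishes in $T(Z'')$. So it lies in $K$, and is therefore zero.
\qed

\begin{Lemma}\label{corankone}
Let $\X$ be fully indecomposable and $Z$ chordal. If $\tau=\sum g_{ij}w_{ij}$ is a nonzero element of $T$, then $\sum g_{ij}\Delta_{ij}$ does not vanish identically on $V(J)$.
\end{Lemma}
\demo
By Lemmas~\ref{elimination} and~\ref{fibers}, there are $X_0\in L$ and vectors $u,v$ whose supports $A,B$ form a zero rectangle, such that
$$u^tX_0=0,\qquad X_0v=0,\qquad \sum g_{ij}(X_0)u_iv_j\ne0.$$
Choose them with $|A|+|B|$ minimal. Then, up to scalars, $u$ is the only relation among the rows $A$ of $X_0$. Otherwise these relations would be spanned by vectors of smaller support, one of which could replace $u$. Likewise, $v$ is the only relation among the columns $B$.

Let $\Lambda=\{X\in L\mid u^tX=0,\ Xv=0\}$. It suffices to prove that a general $X\in\Lambda$ has corank one. Such an $X$ lies in $V(J)$ by Lemma~\ref{count}(b), and $\sum g_{ij}\Delta_{ij}$ takes there a nonzero multiple of the value $\sum g_{ij}(X)u_iv_j\ne0$.

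Suppose that all members of $\Lambda$ have corank at least two. Since $A\times B\subset Z$, the space $\Lambda$ is spanned by matrices of rank one of two types:
\begin{itemize}
\item a single row $i\notin A$, supported on $N(i)$ and orthogonal to $v$;
\item a single column $j\notin B$, supported on $N(j)$ and orthogonal to $u$.
\end{itemize}
Proposition~\ref{Lovasz} gives $U_0,V_0$ with $U_0^t\Lambda V_0=0$ and $\dim U_0+\dim V_0\ge m+2$. Enlarging them, we may assume that $u\in U_0$ and $v\in V_0$. Let $A^+\supset A$ and $B^+\supset B$ be the supports of $U_0$ and $V_0$. Since $X_0^t$ maps $U_0$ into $V_0^\perp$, we have $\dim(U_0\cap\ker X_0^t)\ge2$. Therefore $A^+\ne A$, and similarly $B^+\ne B$.

Let $i\in A^+\setminus A$. The matrices of the first type show that, on $N(i)$, every vector of $V_0$ is a multiple of $v$. In particular, $N(i)\cap B^+\subset B$. Symmetrically, for $j\in B^+\setminus B$, every vector of $U_0$ is a multiple of $u$ on $N(j)$.

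Consider the bipartite graph formed by the variables in $A^+\times B^+$. Each of its connected components containing an edge lies either in $(A^+\setminus A)\times B$ or in $A\times(B^+\setminus B)$. Say there are $s_1$ components of the first kind and $s_2$ of the second. Three edges from different components would give a chordless hexagon in $Z$, so $s_1+s_2\le2$.

Let $B^-$ be $B^+$ with the columns of the components of the first kind removed. Let $A^-$ be $A^+$ with the rows of the components of the second kind removed. No coordinate of $v$ in $B$ is zero. So, by connectedness, every vector of $V_0$ is a multiple of $v$ on the columns of each component of the first kind. Hence $\dim V_0\le|B^-|+s_1$, and likewise $\dim U_0\le|A^-|+s_2$.

Now $A^-\times B^-$ contains no variable. It is nonempty, since it contains $(A^+\setminus A)\times(B^+\setminus B)$. Its size is at least $m+2-s_1-s_2\ge m$. This contradicts full indecomposability.
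\qed

\begin{Theorem}\label{gradient}
Let $\X$ be fully indecomposable and $Z$ chordal. Then:
\begin{enumerate}
\item[{\rm(i)}] $I$ is a radical Gorenstein ideal of codimension $4$. It is prime if and only if there is no zero rectangle of size $m-1$, and in that case $R/I$ is normal.
\item[{\rm(ii)}] $J$ is radical, and
$$J=I\cap(J:I),\qquad J:I=\bigcap_{A\times B}(\fa_A+\fb_B),$$
where $A\times B$ runs over the maximal zero rectangles.
\item[{\rm(iii)}] Suppose that $\X$ has a row and a column without zeros. Then $R/J$ is Cohen--Macaulay if and only if $J$ is unmixed, and this holds if and only if every maximal zero rectangle has size $m-1$.
\end{enumerate}
\end{Theorem}
\demo
Lemma~\ref{corankone} shows that $T\to I/J$ is an isomorphism and that $I\cap\sqrt J=J$. It follows that no associated prime of $T$ contains $I$: if $g\in I$ and $gI\subset J$, then $g^2\in J$, so $g\in J$.

(i) By the above, the general point of each component of $\Supp T\subset V(J)$ has corank one. By Lemma~\ref{count}(b) and (\ref{hall}), these components have codimension at least $4$. So $V(I)\cap\Supp T$ has codimension at least $5$, and contains no component of $V(I)$. By Lemma~\ref{module}(b), $I$ has codimension $4$ and is generically reduced. It is therefore Gorenstein and radical.

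If there is no zero rectangle of size $m-1$, the same count gives $\codim\Supp T\ge6$. Then $R/I$ is regular in codimension one, hence normal. Being graded and connected, it is a domain. The converse is part of Theorem~\ref{prime}(ii).

\smallskip
(ii) Since $I$ is radical, $\sqrt J=I\cap\sqrt J=J$. Every $g\in I\cap(J:I)$ satisfies $g^2\in J$, so $J=I\cap(J:I)$. Finally, $J:I$ is the annihilator of $T$, which is given by Lemmas~\ref{elimination} and~\ref{fibers}.

\smallskip
(iii) Let the row $p$ and the column $q$ have no zeros. On sets $A$ of rows not containing $p$, the function $|N(A)\setminus\{q\}|-|A|$ is submodular, and it is nonnegative by (\ref{hall}). Call $A$ \emph{tight} if this function vanishes at $A$. Unions and intersections of tight sets are then tight. Define tight sets of columns symmetrically, and call a rectangle tight if both its sides are.

For a maximal zero rectangle $A\times B$ we have $B=[m]\setminus N(A)$ and $A=[m]\setminus N(B)$. So it is tight if and only if its size is $m-1$.

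For a nonempty tight $A$, the module $M_A$ is the cokernel of an $|A|\times(|A|+1)$ matrix. Its maximal minors have codimension $2$, by Lemma~\ref{count}(a) and (\ref{hall}). The dual of the Hilbert--Burch complex then shows that ${\rm pd}\,M_A\le2$.

\smallskip
{\sc Claim.} If $Z'\subset Z$ is chordal and is a union of tight rectangles, then ${\rm pd}\,T(Z')\le4$.

We use induction on $|Z'|$, with the notation of Lemma~\ref{elimination}. The neighborhood $Z'_{j'}$ of any column $j'$ in $Z'$ is a union of tight sets, so it is tight. Hence $A=Z'_j$ is tight, and so is
$$A\setminus A^0=\bigcup_{j'\notin B}(A\cap Z'_{j'}).$$
Since $K_A$ is the kernel of the surjection $M_A\to M_{A\setminus A^0}\otimes R_A$, we get ${\rm pd}\,K_A\le2$. Likewise ${\rm pd}\,K'_B\le2$. So the first term of the exact sequence has projective dimension at most $4$.

A rectangle of $Z'$ that meets $A^0\times B^0$ is contained in $A\times B$. Thus $Z''$ is the union of $(A\setminus A^0)\times B$, $A\times(B\setminus B^0)$ and the tight rectangles of $Z'$ that miss $A^0\times B^0$. The inductive hypothesis applies to $Z''$, and the claim follows.

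\smallskip
If all maximal zero rectangles have size $m-1$, the claim and the sequence $0\to T\to R/J\to R/I\to0$ give ${\rm pd}\,R/J\le4$. As $\codim J=4$, the ring $R/J$ is Cohen--Macaulay, and in particular $J$ is unmixed.

Conversely, let $J$ be unmixed, and let $(i,j)\in Z$. Choose $X\in L$ with row $i$ and column $j$ equal to zero and $\Delta_{ij}(X)\ne0$. Then $X\in V(J)$. The general point of a component of $V(J)$ through $X$ has $\Delta_{ij}\ne0$. So it has corank one, and the supports of its kernel vectors form a zero rectangle containing $(i,j)$. The component has codimension $4$, so this rectangle is tight by Lemma~\ref{count}(b). Thus $Z$ is a union of tight rectangles, and the neighborhood in $Z$ of each row or column is tight. The sides of a maximal zero rectangle are intersections of such neighborhoods. So it is tight, and has size $m-1$.
\qed

For a fixed pattern in a large matrix, the hypothesis of chordality cannot be weakened.

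\begin{Proposition}\label{sharp}
Suppose that the zeros lie in an $n\times n$ submatrix and that $m\ge2n+2$. Then $J$ is radical if and only if $Z$ is chordal.
\end{Proposition}
\demo
Zero rectangles have size at most $m-2$. So $\X$ is fully indecomposable, and one implication is Theorem~\ref{gradient}(ii). Moreover, $\codim I=4$ by Theorem~\ref{prime}(i), so $T\simeq I/J$.

Suppose that $Z$ has a chordless cycle on the rows $A$ and the columns $B$, with $|A|=|B|\ge3$. Choose a row $p$ and a column $q$ without zeros. Among the rows and columns outside $A\cup\{p\}$ and $B\cup\{q\}$, those without zeros are in the majority. So these rows and columns can be matched by variables. Let $X$ have entries $1$ on this matching, on $\{p\}\times B$ and on $A\times\{q\}$, and $0$ elsewhere. Then
$$\ker X^t=\Big\{u\in k^A\Bigm|\sum u_i=0\Big\},\qquad\ker X=\Big\{v\in k^B\Bigm|\sum v_j=0\Big\}.$$
The matrix with alternating entries $\pm1$ along the cycle lies in $\W_X$. Hence $J\ne I$ locally at $X$.

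On the other hand, every nonzero kernel vector has at least two nonzero coordinates, and the cycle contains no $2\times2$ rectangle. So $X$ lies in none of the closed sets $V(\fa_{A_1}+\fb_{B_1})$ with $A_1\times B_1$ a zero rectangle. By Lemma~\ref{count}(b), these sets cover $V(J)\setminus V(I)$. Thus $J\subsetneq I\subset\sqrt J$ locally at $X$.
\qed

\subsection{The triangle of zeros}

We return to $\mathcal{DG}(r)$, for which $Z=\{(i,j)\mid i+j>2m-r\}$ and $1\le r\le m-2$. For $1\le a\le r$, write $\fa_a$ and $\fb_a$ for the ideals of maximal minors of the last $a$ rows and of the last $a$ columns. Let $\fp_a$ be the ideal generated by the variable $x_{m-a+1,\,m-r+a-1}$ and by the $a$-minors of the submatrix on the last $a$ rows and the first $m-r+a-2$ columns. Define $\fq_a$ by exchanging rows and columns.

\begin{Corollary}\label{triangle}
For the matrix $\mathcal{DG}(r)$:
\begin{enumerate}
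\item[{\rm(a)}] $I$ is prime if and only if $r\le m-3$. In that case $R/I$ is normal and $I$ is the unmixed part of $J$.
\item[{\rm(b)}] The ideals $\fp_a$ and $\fq_a$ are prime of codimension $m-r$. Moreover, $\fa_a=\fp_1\cap\dots\cap\fp_a$ and $\fb_a=\fq_1\cap\dots\cap\fq_a$.
\item[{\rm(c)}] $J=I\cap(J:I)$ is radical, and $J:I=\bigcap_{a+b\le r+1}(\fp_a+\fq_b)$ is an intersection of $\binom{r+1}{2}$ primes of codimension $2(m-r)$.
\item[{\rm(d)}] $R/(J:I)$ is Cohen--Macaulay for every $r$, and $R/J$ is Cohen--Macaulay if and only if $r=m-2$.
\end{enumerate}
\end{Corollary}
\demo
The maximal zero rectangles have format $a\times(r+1-a)$. So the matrix is fully indecomposable, and its first row and column have no zeros. The sets of zeros of the rows are nested, so $Z$ is chordal. Hence Theorems~\ref{prime} and~\ref{gradient} give (a) and the assertion on $R/J$ in (d).

(b) Put $d=m-r-2$. The $a\times(a+d)$ submatrix in the definition of $\fp_a$ has a radical ideal of maximal minors, whose components have codimension at most $d+1$. In this submatrix, the full set of rows has $\sigma=d$, and each nonempty proper subset has $\sigma\ge d+1$. By Lemma~\ref{count}(a), the ideal is prime of codimension $d+1$. Adding the remaining variable shows that $\fp_a$ is prime of codimension $m-r$.

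The last $a$ rows are dependent if and only if, for some $t\le a$, row $m-t+1$ is a combination of the rows below it. Such a point lies in $V(\fp_t)$. Conversely, the last $t$ rows are dependent on $V(\fp_t)$. Since $\fa_a$ is radical, its decomposition follows. The case of columns is symmetric.

(c) This follows from Theorem~\ref{gradient}(ii) and (b), because $\fp_a$ and $\fq_b$ involve disjoint sets of variables when $a+b\le r+1$.

(d) By (b), the ideals of maximal minors $\fa_a$ and $\fb_b$ have the generic codimension, so they are perfect. Hence $\fa_a+\fb_b$ is perfect of codimension $2(m-r)$ for $a+b\le r+1$. Put $Q_a=\fa_a+\fb_{r+1-a}$, so that $J:I=Q_1\cap\dots\cap Q_r$. The chains $(\fa_a)$ and $(\fb_b)$ are decreasing, so
$$(Q_1\cap\dots\cap Q_a)+Q_{a+1}=\fa_a+\fb_{r-a}\qquad(1\le a<r).$$
Induction on $a$ with the exact sequence
$$0\to R/(Q_1\cap\dots\cap Q_{a+1})\to R/(Q_1\cap\dots\cap Q_a)\oplus R/Q_{a+1}\to R/(\fa_a+\fb_{r-a})\to0$$
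shows that $R/(J:I)$ is Cohen--Macaulay.
\qed

In the numbering of the arXiv version of \cite{CRS}, part (a) answers Question 3.10 negatively. It answers Question 3.9 affirmatively, as also follows from \cite{NS}. Parts (b) and (c) give Conjectures 3.11 and 3.12 and the decomposition sought in Conjecture 3.13, for every $r$. Parts (c) and (d) give Conjecture 3.14.

The following points remain open.

\begin{Question}
Exactly which patterns make $I$ radical? Is $R/I$ normal whenever $I$ is prime?
\end{Question}

\end{document}
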